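\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}

\title{Tight Bounds for Balanced Pairs in Antimatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014, Eppstein conjectured that the $\frac13$--$\frac23$ conjecture extends from partial orders to antimatroids.
An antimatroid specifies a set of admissible orders of a ground set $X$, called its basic words; the linear extensions of a partial order are a special case.
The conjecture says that, whenever there are at least two basic words, some pair of elements appears in each of its two relative orders in at least a third of them.

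For partial orders, Kahn and Saks proved this statement with $\frac{3}{11}$ in place of $\frac13$.
For general antimatroids, no positive constant was known.
Berendsohn ('25) did prove the main algorithmic consequence of the conjecture: the information-theoretic lower bound for sorting is tight for every antimatroid.

We show that the conjecture is false, and that it remains false with any positive constant in place of $\frac13$.
We also determine the correct bound: the fraction that can be guaranteed for antimatroids on $n$ elements is $\Theta(\log\log n/\log n)$.
Both directions are elementary.
They resemble the analysis of the sorting algorithm of Van der Hoog, Rotenberg and Rutschmann in measuring a set of orders by the windows in which elements can be inserted.
\end{abstract}

\section{Introduction}

Suppose that we want to sort a set $X$ of $n$ elements, and we know that its order is one of a given set of candidates.
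A comparison is certain to make good progress if both of its outcomes exclude a constant fraction of the candidates.
In 2014, Eppstein conjectured that such a comparison exists whenever the candidates come from an antimatroid~\cite{eppstein}.

An \emph{antimatroid} $\A$ over $X$ is a family of subsets of $X$, called \emph{feasible}, with three properties: it contains $\emptyset$ and $X$, it is closed under unions, and every nonempty feasible set has an element whose removal leaves a feasible set.
A \emph{basic word} is an ordering of $X$ in which every prefix is feasible.
Informally, we place elements one at a time, and an element that is available stays available until we place it.
Examples are the linear extensions of a partial order, the perfect elimination orders of a chordal graph, and the orders in which a graph search can visit the vertices.
Let $e(\A)$ be the number of basic words, and let $e(P)$ be the number of linear extensions of a partial order $P$.
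The \emph{balance} of $\A$ is
\[
\delta(\A) := \max_{v \neq w} \; \min \big\{ \Pr[v \text{ precedes } w],\ \Pr[w \text{ precedes } v] \big\},
\]
where the probability is over a uniformly random basic word.
Eppstein's conjecture states that $\delta(\A) \geq \frac13$ whenever $e(\A) \geq 2$.

\paragraph{Previous work.}
For partial orders, this statement is the $\frac13$--$\frac23$ conjecture, due to Kislitsyn~\cite{kislitsyn} and, independently, to Fredman~\cite[TCS'76]{fredman} and Linial~\cite[SICOMP'84]{linial}.
Linial proves it for width two.
Kahn and Saks~\cite[Order'84]{kahnsaks} show that every partial order other than a chain has balance at least $\frac{3}{11}$.
Brightwell, Felsner and Trotter~\cite[Order'95]{bft} raise this to $\frac{5-\sqrt5}{10}$, and Aires, Chan, Pak and Panova~\cite['26]{acpp} go past that constant.
Aires~\cite['26]{aires} shows that the balance tends to $\frac12$ as the width grows.
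These general bounds rely on convex geometry, which is not available for antimatroids.

Eppstein~\cite[Order'14]{eppstein} proves his conjecture for antimatroids of convex dimension two, of height two, or with an independent element, and for the elimination and search antimatroids of several graph classes.
He also verifies it by computer for up to six elements.
The words that survive a comparison are again the basic words of an antimatroid.
Hence, any constant lower bound on the balance would imply that $O(\log e(\A))$ comparisons suffice to sort.

A separate line of work sorts optimally without looking for balanced pairs.
For a partial order $P$, Kahn and Kim~\cite[STOC'92]{kahnkim} achieve $O(\log e(P))$ comparisons in polynomial time.
Cardinal, Fiorini, Joret, Jungers and Munro~\cite[STOC'10]{cardinal} give a faster algorithm, which treats a longest chain separately.
Haeupler, Hlad\'ik, Iacono, Rozho\v{n}, Tarjan and T\v{e}tek~\cite[SODA'25]{haeupler} achieve optimal running time when $P$ is given as a directed acyclic graph.
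Van der Hoog, Rotenberg and Rutschmann~\cite[SOSA'25]{hrr} obtain the same bounds by inserting the vertices into a longest path.
Each insertion starts at a \emph{finger}: the position from which the vertex is allowed to appear.
They view the stretch from the finger to the vertex as an interval, and show that the logarithms of the interval lengths sum to $O(\log e(P))$.

Berendsohn~\cite[ESA'25]{berendsohn} generalises the algorithm of~\cite{haeupler} and shows that $O(\log e(\A))$ comparisons suffice for every antimatroid.
So the algorithmic consequence of Eppstein's conjecture holds.
To our knowledge, neither a counterexample to the conjecture nor a constant lower bound on the balance was known.

\paragraph{Contribution.}
We disprove the conjecture and determine the worst-case balance up to a constant factor.
Let $\delta(n)$ be the minimum of $\delta(\A)$ over all antimatroids on $n$ elements with $e(\A) \geq 2$.
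Theorems~\ref{thm:upper} and~\ref{thm:lower} show that
\[
\Big(\frac14 - o(1)\Big) \frac{\ln\ln n}{\ln n} \;\leq\; \delta(n) \;\leq\; \big(420 + o(1)\big) \frac{\ln\ln n}{\ln n}.
\]
Thus, the theorem of Kahn and Saks has no analogue for antimatroids.
Antimatroids can be sorted with $O(\log e(\A))$ comparisons, yet there are antimatroids in which every single comparison has an outcome that excludes only a vanishing fraction of the candidates.

We borrow the term finger from~\cite{hrr}, whose intervals resemble our windows: an element can be inserted anywhere in a \emph{window} that starts at its finger, and the window lengths govern the number of orders.
For the upper bound, we overlay $K$ partial orders, each a long path with windows.
Each of them rarely inverts a given pair of one common base order, unless it is one of at most four exceptions for that pair.
The antimatroid also contains words that mix the $K$ orders.
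However, to mix them a word must give up very long windows, and this loses more words than mixing gains.
For the lower bound, we find $\Omega(1/\delta(\A))$ elements that have the same finger.
The windows of these elements must grow geometrically, with ratio about $1/\delta(\A)$.

Our counterexamples are very large and we do not optimise constants.
They are not partial orders, so they have no bearing on the original $\frac13$--$\frac23$ conjecture.

\section{Construction}
\label{sec:construction}

Fix integers $K \geq 10$ and $n \geq K^{35K}$.
We construct an antimatroid on $n$ elements with balance at most $12/K$.
We write $[K] = \{1, \dots, K\}$ and $\rise{a}{m} = a(a+1)\cdots(a+m-1)$.
The latter is the number of ways to insert $m$ distinct elements into $a$ consecutive gaps of a sequence.

\paragraph{Lanes.}
We will define partial orders $P_1, \dots, P_K$ over $X$, which we call \emph{lanes}.
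In a sequence of distinct elements, lane $j$ \emph{permits} an element $v$ if all predecessors of $v$ in $P_j$ appear before $v$.
A sequence is \emph{valid} if each of its elements is permitted by at least one lane.
Different elements may be permitted by different lanes.

The valid orderings of $X$ are the basic words of an antimatroid $\A$.
Indeed, call a set feasible if it has a valid ordering.
Then $\emptyset$ and $X$ are feasible, and we can remove the last element of a valid ordering.
If we concatenate two valid sequences and keep only the first occurrence of each element, the result is valid; so feasible sets are closed under unions.
Every valid ordering of $X$ is a basic word.
Conversely, if $S \cup \{v\}$ is feasible, then $S$ contains all predecessors of $v$ in some lane, so every basic word is valid.

\paragraph{The ground set.}
A \emph{cell} is a sequence of $K$ elements, with \emph{colours} $1, \dots, K$ in that order.
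Let $L_r := K^{4K+2r}$.
The set $X$ consists of:
\begin{itemize}[noitemsep]
\item $K$ \emph{keys} $k_1, \dots, k_K$;
\item \emph{stage} $0$, which is a single \emph{row} of $L_0$ cells, with row number $0$;
\item for each $r \in [K]$, \emph{stage} $r$, which has $K$ rows of $L_r$ cells each, with row numbers $1, \dots, K$;
\item a \emph{chain} $c_1, c_2, \dots$ formed by all remaining elements.
\end{itemize}
The \emph{base order} of $X$ lists each stage row by row, and arranges the parts as
\[
\text{stage } 0,\quad k_1,\quad \text{stage } 1,\quad k_2,\quad \text{stage } 2,\quad \dots,\quad k_K,\quad \text{stage } K,\quad c_1, c_2, \dots
\]
Since $L_r = K^2 L_{r-1}$, we have for all $r \geq 0$:
\begin{equation}
\label{eq:cells}
\text{stages } 0, \dots, r \text{ together contain at most } 2K L_r \text{ cells.}
\end{equation}
Let $M$ be the number of cells, which is also the number of elements of each colour.
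Let $N := KM + K$ be the number of elements outside the chain.
By~\eqref{eq:cells}, $N \leq 3K^{6K+2} \leq K^{7K}$.
We set $D := K^{34K}$. The chain then has more than $2D$ elements.

\paragraph{The partial orders.}
The \emph{cell order} of lane $j$ is the base order of the cells, except that in each stage $r \geq 1$ we move row $j$ to the front of the stage.
Let $\pi_j$ be the path that consists of
\begin{enumerate}[noitemsep]
\item the key $k_j$, followed by
\item all cells in the cell order of lane $j$, omitting their elements of colour $j$, followed by
\item the chain.
\end{enumerate}
The partial order $P_j$ is generated by $\pi_j$ and by one window for each element that is not on $\pi_j$:
\begin{itemize}[noitemsep]
\item For $r \neq j$, let $d_{j,r}$ be the first element of $\pi_j$ after row $j$ of stage $r$. It lies in stage $r$.
The key $k_r$ has no predecessors and must precede $d_{j,r}$.
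\item Every element of colour $j$ must succeed $c_1$ and precede $c_{D_j+1}$.
Lemma~\ref{lem:equal} chooses the integer $D_j \in [D, 2D]$.
\end{itemize}

\paragraph{Counting by insertion.}
We obtain each linear extension of $P_j$ exactly once as follows.
Start with $\pi_j$ and insert the keys $k_r$ with $r \neq j$, in order of increasing $r$.
When we insert $k_r$, all keys inserted so far precede $d_{j,r}$.
So the number $W_{j,r}$ of gaps before $d_{j,r}$ does not depend on our earlier choices, and $K^{4K} \leq W_{j,r} \leq N$.
Then insert the $M$ elements of colour $j$.
This gives
\begin{equation}
\label{eq:count}
e(P_j) = h_j \cdot \rise{D_j}{M}, \qquad \text{where } h_j := \prod_{r \neq j} W_{j,r}.
\end{equation}
Note that $h_j$ does not depend on $D_j$.

\subsection{Proof of imbalance}

We call a basic word \emph{regular} if it is a linear extension of some lane, and \emph{irregular} otherwise.
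No word extends two lanes, since in an extension of $P_j$ the cell elements after $c_1$ are exactly those of colour $j$.
We show that the lanes have similar weight, that each lane mostly follows the base order, and that irregular words are rare.

\begin{lemma}
\label{lem:equal}
There are integers $D_1, \dots, D_K \in [D, 2D]$ and a number $\lambda$ such that $\lambda \leq e(P_j) \leq 2\lambda$ for all $j \in [K]$.
\end{lemma}

\begin{proof}
Let $\lambda := \max_j h_j \cdot \rise{D}{M}$, and let $D_j$ be the least integer that is at least $D$ and satisfies $h_j \cdot \rise{D_j}{M} \geq \lambda$.
Since $K^{4K} \leq M \leq D$, we have
\[
\rise{(2D)}{M} / \rise{D}{M} \geq (3/2)^M \geq N^K \geq \max_j h_j,
\]
and so $D_j \leq 2D$.
If $D_j = D$ then $e(P_j) = \lambda$.
Otherwise, the minimality of $D_j$ gives
$e(P_j) \leq \lambda \cdot \rise{D_j}{M} / \rise{(D_j-1)}{M} = \lambda \big(1 + \frac{M}{D_j - 1}\big) \leq 2\lambda$.
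\end{proof}

\begin{definition}
Lane $j$ \emph{displaces} the key $k_j$, all elements of colour $j$, and all elements with row number $j$.
In particular, each element is displaced by at most two lanes.
\end{definition}

\begin{lemma}
\label{lem:lane}
Let $v$ precede $w$ in the base order, and let lane $j$ displace neither of them.
In a uniformly random linear extension of $P_j$, the probability that $w$ precedes $v$ is at most $3/K$.
\end{lemma}

\begin{proof}
First, suppose that $w$ is not a key, so that $w$ lies on $\pi_j$.
If $v$ is not a key either, then $v$ precedes $w$ on $\pi_j$.
If $v = k_r$, then $w$ lies in a stage $r' \geq r$ or in the chain, and $w$ does not have row number $j$.
So $w$ equals or succeeds $d_{j,r}$ on $\pi_j$.
In both cases $v$ precedes $w$ in $P_j$.

Now let $w = k_r$.
Then $v$ is an element of $\pi_j$ in a stage before $r$, or a key $k_{r'}$ with $r' < r$.
Either way, $v$ precedes stage $r$ in $P_j$.
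In the insertion process, $k_r$ goes into a uniformly random gap before $d_{j,r}$.
Of these gaps, $(K-1)L_r$ directly follow an element of row $j$ of stage $r$, and these lie after $v$.
By~\eqref{eq:cells}, the number of other gaps is at most $(K-1) \cdot 2K L_{r-1} + K + 1$.
The probability that $k_r$ precedes $v$ is therefore at most
\[
\frac{(K-1) \cdot 2K L_{r-1} + K + 1}{(K-1) L_r} = \frac{2}{K} + \frac{K+1}{(K-1)L_r} \leq \frac{3}{K}. \qedhere
\]
\end{proof}

It remains to bound the number of words that mix several lanes.
We prove the following lemma in Section~\ref{sec:irregular}.

\begin{restatable}{lemma}{irregular}
\label{lem:irregular}
The number of irregular basic words of $\A$ is at most $\frac{1}{K} \sum_{j=1}^K e(P_j)$.
\end{restatable}

Together, these three lemmas refute the conjecture.

\begin{theorem}
\label{thm:upper}
For all integers $K \geq 10$ and $n \geq K^{35K}$, there is an antimatroid $\A$ on $n$ elements with $e(\A) \geq 2$ and $\delta(\A) \leq 12/K$.
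Consequently, $\delta(n) \leq (420 + o(1)) \ln\ln n / \ln n$.
\end{theorem}

\begin{proof}
The lanes have disjoint sets of linear extensions, so $e(\A) \geq \sum_j e(P_j) \geq K$.
Let $v$ precede $w$ in the base order, and draw a uniformly random basic word.
By Lemma~\ref{lem:irregular}, it is irregular with probability at most $1/K$.
At most four lanes displace $v$ or $w$.
By Lemma~\ref{lem:equal}, the word extends one of these with probability at most $4 \cdot 2/K$.
Conditioned on extending any other given lane, it places $w$ before $v$ with probability at most $3/K$ by Lemma~\ref{lem:lane}.
In total, $\Pr[w \text{ precedes } v] \leq 12/K$.

For the last statement, take the largest $K$ with $K^{35K} \leq n$. It satisfies $K = (1+o(1)) \frac{\ln n}{35 \ln\ln n}$.
\end{proof}

\section{A matching lower bound}

Let $\A$ now be any antimatroid on $n$ elements with $e(\A) \geq 2$, and write $\delta := \delta(\A) > 0$.
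Throughout this section we assume that $\delta < \frac{1}{20}$.

For each pair of elements, one of the two relative orders has probability at least $1 - \delta$.
These or ientations contain no directed triangle, because any three such events can occur together.
So they form a linear order $x_1, \dots, x_n$, in which $x_b$ precedes $x_a$ with probability at most $\delta$ whenever $a < b$.
This majority order and the next lemma are standard tools for balanced pairs; compare~\cite{linial, eppstein}.
The lemma says that fingers and windows make sense in every antimatroid.

\begin{lemma}
\label{lem:window}
Let $S$ be a prefix of a basic word, and let $v \notin S$ be such that $S \cup \{v\}$ is feasible.
Moving $v$ to any earlier position that lies after $S$ gives a basic word.
\end{lemma}

\begin{proof}
Each prefix of the new word is either an old prefix, or the union of an old prefix with $S \cup \{v\}$.
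\end{proof}

Let $S_t := \{x_1, \dots, x_t\}$, and let $F_t$ be the event that a random basic word starts with $x_1, \dots, x_t$ in this order.
We have $\Pr[F_0] = 1$ and $\Pr[F_n] \leq \frac12$.
Fix the largest $t$ with $\Pr[F_t] > \frac12$, so that $t < n$.
Let $B$ be the set of all $v \notin S_t$ for which $S_t \cup \{v\}$ is feasible.

\begin{lemma}
\label{lem:many}
The set $B$ has at least $\frac{1}{2\delta}$ elements.
\end{lemma}

\begin{proof}
With probability at least $\frac12$, the event $F_{t+1}$ fails.
The word then starts with $x_1, \dots, x_s, x_m$ for some $s \leq t$ and $m \geq s+2$. We charge it to $x_m$.
Note that $S_s \cup \{x_m\}$ is feasible.

Suppose that $m \leq t$.
By Lemma~\ref{lem:window}, we can swap $x_{m-1}$ and $x_m$ in every word of $F_t$.
This map is injective, so $x_m$ precedes $x_{m-1}$ with probability more than $\frac12$, a contradiction.
Hence $m > t$, and $x_m \in B$ because feasible sets are closed under unions.

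If $m \geq t+2$, then $x_m$ precedes $x_{t+1}$ in every word charged to it.
If $m = t+1$, then $s < t$, and $x_m$ precedes $x_t$ in every word charged to it.
So each element of $B$ is charged a probability of at most $\delta$.
\end{proof}

From now on, all probabilities and expectations are conditioned on $F_t$.
Position $t$ then serves as a common finger for all elements of $B$.
For $v \in B$, let $T_v \in [n]$ be the position of $v$ minus $t$.
As in~\cite{hrr}, the quantity to track is the logarithm of this distance from the finger.

\begin{lemma}
\label{lem:growth}
If $v, w \in B$ and $v$ precedes $w$ in the majority order, then
\[
\E[\ln T_w] - \E[\ln T_v] \;\geq\; \ln \frac{1}{11\delta} - 2\delta \ln n.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the sequence obtained by deleting $w$ from the random word.
By Lemma~\ref{lem:window}, the possible values of $T_w$ given $\rho$ form an interval $\{1, \dots, \ell\}$, where $\ell = \ell(\rho)$.
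So, given $\rho$, the value $T_w$ is uniform on this interval, and $\E[\ln T_w \mid \rho] = \frac{1}{\ell} \ln \ell! \geq \ln \ell - 1$.

Let $a \in [n]$ be the position of $v$ in $\rho$ minus $t$.
Then $T_v \leq a + 1 \leq 2a$, and $w$ precedes $v$ if and only if $T_w \leq a$.
Given $\rho$, this has probability $Z := \min\{1, a/\ell\}$.
Since we conditioned on an event of probability more than $\frac12$, we have $\E[Z] \leq 2\delta$.

If $Z < 1$ then $\ln(\ell/a) = \ln(1/Z)$.
If $Z = 1$ then $\ln(\ell/a) \geq \ln(1/Z) - \ln n$, and this case has probability at most $2\delta$.
By Jensen's inequality, $\E[\ln(1/Z)] \geq \ln \frac{1}{2\delta}$.
Therefore
\[
\E[\ln T_w] - \E[\ln T_v] \;\geq\; \E[\ln(\ell/a)] - 1 - \ln 2 \;\geq\; \ln \frac{1}{2\delta} - 2\delta \ln n - 1 - \ln 2.
\]
The lemma follows since $1 + \ln 4 < \ln 11$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Every antimatroid $\A$ on $n$ elements with $e(\A) \geq 2$ has $\delta(\A) \geq (\frac14 - o(1)) \ln\ln n / \ln n$.
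\end{theorem}

\begin{proof}
If $\delta \geq \frac{1}{20}$, the bound holds for all large $n$.
Otherwise, Lemma~\ref{lem:many} lets us pick $g := \lceil \frac{1}{2\delta} \rceil$ elements of $B$.
List them in the majority order and sum Lemma~\ref{lem:growth} over the $g-1$ consecutive pairs.
The left-hand sides telescope to at most $\ln n$.
Since $\frac{1}{2\delta} - 1 \leq g - 1 \leq \frac{1}{2\delta}$, we obtain
\[
2 \ln n \;\geq\; \Big( \frac{1}{2\delta} - 1 \Big) \ln \frac{1}{11\delta}.
\]
The right-hand side is decreasing in $\delta$ on $(0, \frac{1}{20})$.
For a fixed $c > 0$, its value at $\delta = c \ln\ln n / \ln n$ is $(1+o(1)) \frac{\ln n}{2c}$.
If $c < \frac14$, this exceeds $2 \ln n$ for all large $n$.
\end{proof}

\section{Deriving Lemma~\ref{lem:irregular} by reinsertion}
\label{sec:irregular}

We return to the antimatroid of Section~\ref{sec:construction} and prove the remaining lemma.

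\irregular*

We assign each basic word to the smallest $j$ for which lane $j$ permits $c_1$.
Fix $j$ and consider only the words assigned to it.
It suffices to show that at most $e(P_j)/K$ of them are irregular.

The \emph{head} of a word is the part before $c_1$.
It contains no element of the chain.
Since lane $j$ permits $c_1$, it contains all keys and all cell elements whose colour is not $j$.
We call a cell \emph{open} if its element of colour $j$ is in the head, and we let $s$ be the number of open cells.
We show that each open cell costs a factor $D = K^{34K}$ after the head, and gains at most a factor $K^{33K}$ within the head.

\begin{claim}
\label{claim:tail}
A head with $s$ open cells belongs to at most $D^{-s} \cdot \rise{D_j}{M}$ words.
If it is the head of a linear extension of $P_j$, then all these words are linear extensions of $P_j$.
\end{claim}

\begin{proof}
The rest of the word starts with $c_1$, and consists of the chain and $M - s$ elements of colour $j$.
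In every lane the chain is ordered, and all elements of colour $j$ precede $c_{D_j+1}$.
So every basic word has these two properties.
This gives the second statement, and leaves at most $\rise{D_j}{M-s} \leq D^{-s} \cdot \rise{D_j}{M}$ possibilities.
\end{proof}

Let $v$ be a cell element in the head, and let lane $i$ permit $v$.
Then $v$ does not have colour $i$, because in $P_i$ that colour succeeds $c_1$.
So $v$ lies on $\pi_i$, and all earlier elements of $\pi_i$ precede $v$ in the head.
We call a cell \emph{exposed} if, for some $i \neq j$, all cells before it in the cell order of lane $i$ are open.
Note that the set of open cells determines the set of exposed cells.
We use two facts:
\begin{enumerate}[label=(\alph*), noitemsep]
\item \label{fact:lane} A head element in a cell that is not exposed is permitted only by lane $j$.
Indeed, for $i \neq j$ the path $\pi_i$ contains the element of colour $j$ of every cell.
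\item \label{fact:class} Head elements with the same row number and the same colour appear in the base order.
Indeed, each path $\pi_i$ contains either none of these elements, or all of them in the base order.
\end{enumerate}

\begin{claim}
\label{claim:exposed}
If $s < L_0$, then all exposed cells are among the first $s+1$ cells of stage $0$.
For every $s \geq 1$, there are at most $2s$ exposed cells, and they are among the first $2K^3 s$ cells in the cell order of lane $j$.
\end{claim}

\begin{proof}
All cell orders start with stage $0$.
If $s < L_0$, then one of its first $s+1$ cells is not open, and no later cell is exposed.
This proves the claim for $s < L_0$.

Let $s \geq L_0$.
An exposed cell is either open, or it is the first cell of some lane that is not open.
So at most $s + K \leq 2s$ cells are exposed.
Let $r$ be the last stage with an exposed cell.
If $r = 0$, then all exposed cells are among the first $L_0 \leq s$ cells.
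If $r \geq 1$, then all cells of stage $r-1$ are open, so $s \geq L_{r-1}$.
By~\eqref{eq:cells}, stages $0, \dots, r$ contain at most $2K L_r = 2K^3 L_{r-1} \leq 2K^3 s$ cells.
These cells form a prefix of the cell order of lane $j$.
\end{proof}

\begin{claim}
\label{claim:open}
For $s \geq 1$, at most $K^{33Ks} \cdot h_j$ heads have exactly $s$ open cells.
\end{claim}

\begin{proof}
There are at most $N^s$ choices for the set of open cells. Fix one.
The \emph{reduced head} is the head without its keys and without its elements of colour $j$.
It is a permutation of the cell elements of $\pi_j$.
We count the reduced heads, and then reinsert the deleted elements.

Call an element of the reduced head \emph{free} if its cell is exposed.
By Fact~\ref{fact:lane}, each other element appears after all its predecessors on $\pi_j$.
By Claim~\ref{claim:exposed}, there are at most $2Ks$ free elements, and they lie among the first $2K^4 s$ cell elements of $\pi_j$.
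Hence they occupy positions among the first $2K^4 s$ of the reduced head, and the other elements fill the remaining positions in the order of $\pi_j$.
By Fact~\ref{fact:class}, it suffices to specify the positions of the free elements, and a row number and a colour for each such position.
There are $K(K+1) \leq 2K^2$ pairs of a row number and a colour.
So the number of reduced heads is at most
\[
\binom{2K^4 s}{2Ks} \cdot (2K^2)^{2Ks} \;\leq\; (3K^3 \cdot 2K^2)^{2Ks} \;\leq\; K^{12Ks}.
\]

Next, we reinsert the keys.
If $s \geq L_0$, there are at most $N^K \leq N^s$ ways to do so.
If $s < L_0$, then all exposed cells lie in stage $0$.
So, from stage $1$ onwards, the reduced head agrees with $\pi_j$, and each $d_{j,r}$ is permitted by lane $j$.
In particular, $k_j$ and $k_r$ precede $d_{j,r}$.
We insert $k_j$ in one of at most $N$ ways.
We then insert the other keys $k_r$ in order of increasing $r$, each in one of at most $W_{j,r}$ ways.
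In both cases, the keys contribute a factor of at most $N^s h_j$.

Finally, we reinsert the $s$ elements of colour $j$ in at most $N^s$ ways.
The total is at most $N^{3s} K^{12Ks} h_j \leq K^{33Ks} h_j$.
\end{proof}

\begin{claim}
\label{claim:closed}
At most $(8/K^2)^K \cdot h_j$ heads have no open cell and are not the head of a linear extension of $P_j$.
\end{claim}

\begin{proof}
Only the first cell is exposed.
Let $p$ be the first element of $\pi_j$ in the second cell.
By Fact~\ref{fact:lane}, the cell elements from $p$ onwards are permitted by lane $j$ and appear in the order of $\pi_j$.
The part before $p$ consists of $k_j$, the $K-1$ elements of $\pi_j$ in the first cell, and some set $Q$ of other keys.

A lane $i$ can permit a cell element only after $k_i$ has appeared.
So if $Q = \emptyset$, then lane $j$ permits every element of the head, and the head is that of a linear extension of $P_j$.

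Fix $Q \neq \emptyset$.
The part before $p$ has at most $(2K)!$ orders.
Each remaining key $k_r$ lies between $p$ and $d_{j,r}$.
Inserting these keys in order of increasing $r$, we have at most $W_{j,r}$ choices for $k_r$.
The product of these bounds omits at least one factor of $h_j$, so it is at most $h_j / K^{4K}$.
Summing over all $Q$ gives at most $2^K (2K)^{2K} K^{-4K} h_j = (8/K^2)^K h_j$ heads.
\end{proof}

By Claims~\ref{claim:tail}, \ref{claim:open} and~\ref{claim:closed}, the number of irregular words assigned to $j$ is at most
\[
h_j \cdot \rise{D_j}{M} \cdot \bigg( \Big(\frac{8}{K^2}\Big)^K + \sum_{s \geq 1} \frac{K^{33Ks}}{D^s} \bigg)
\;\leq\; e(P_j) \cdot \bigg( \Big(\frac{8}{K^2}\Big)^K + 2K^{-K} \bigg)
\;\leq\; \frac{e(P_j)}{K},
\]
where we used~\eqref{eq:count}, $D = K^{34K}$ and $K \geq 10$.
Summing over $j$ proves Lemma~\ref{lem:irregular}.

\end{document}
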